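\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{term}[thm]{Terminology}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathscr I}
\newcommand{\K}{\mathscr K}
\newcommand{\E}{\mathscr E}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}

\title{On Powers of Ideal Sheaves of Curves of Degree Less Than $2g+3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use auxiliary maps to $\PP^4$ to study the vanishing of $H^i(\I_C^a(k))$, $k\geq 2a-1$, for curves of degree less than $2g+3$. In degree $2g+2$ we decide it for every curve and every line bundle. On Petri curves we decide it for every line bundle of degree at least $\frac95g+O(\sqrt g)$, and we show that $\frac95$ cannot be replaced by a constant less than $\frac53$.
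\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far the degree bound in the following theorem of P. Vermeire can be lowered. Throughout, $C$ is a smooth complex projective curve of genus $g$ with canonical bundle $K$, and $\I$ is its ideal sheaf in $\PP^n=\PP H^0(L)$, where $L$ is very ample.

\begin{thm}[{\cite[1.3]{Ve}}]\label{old}
If $\deg L\geq 2g+3$, then
\begin{equation}\tag{V}
H^i(\PP^n,\I^a(k))=0\quad\text{for all } a\geq1,\ k\geq 2a-1,\ i>0.
\end{equation}
\end{thm}

The case $a=2$ is due to Rathmann \cite{Ra1}, and Bertram \cite{Be} had treated all powers in degree at least $\frac{8g+2}{3}$. Vermeire's proof uses Bertram's blow-ups of secant varieties. Later work on the first secant variety \cite{SV,ENP} also starts at degree $2g+3$. For canonical curves of Clifford index at least $3$ and genus at least $11$, Arbarello, Bruno and Sernesi \cite{ABS} proved the vanishing of $H^1(\I^2(3))$ conjectured by Wahl \cite{Wa}. We know of no earlier extension of Theorem~\ref{old} below degree $2g+3$.

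The natural obstruction is a four-secant plane, so consider the condition
\begin{equation}\tag{S}
H^1(C,L(-D))=0\quad\text{for every effective divisor $D$ of degree }4.
\end{equation}
It says that $L$ is non-special and $3$-very ample, and it is automatic in degree at least $2g+3$. The Green--Lazarsfeld secant conjecture \cite{GL1} for property $(N_2)$ suggests that (S) should imply (V) when $\deg L\geq 2g+3-\Cliff(C)$. We show that this is false, and that (V) nevertheless holds well below $2g+3$. The first new degree can be settled completely.

\begin{thm}\label{mainA}
Let $g\geq2$ and $\deg L=2g+2$. The following are equivalent:
\begin{enumerate}
\item \textup{(V)} holds;
\item $H^1(\PP^n,\I^2(3))=0$;
\item $H^0(L\otimes K^{-1})=0$, and $C$ is neither hyperelliptic nor trigonal.
\end{enumerate}
\end{thm}

In this degree $(N_2)$ fails exactly when $C$ is hyperelliptic or $H^0(L\otimes K^{-1})\neq0$ \cite[Theorem 2]{GL2}. Trigonal curves therefore show that $(N_2)$ does not imply (V).

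Call $C$ a \emph{Petri curve} if $H^0(B)\otimes H^0(K\otimes B^{-1})\to H^0(K)$ is injective for every line bundle $B$. A general curve has this property. For Petri curves the leading coefficient of the bound drops, with no generality assumption on $L$.

\begin{thm}\label{mainB}
Let $C$ be a Petri curve, and let
$$\deg L\geq \tfrac95g+\sqrt{g/2}+14.$$
Then \textup{(V)} holds if and only if \textup{(S)} holds.
\end{thm}

This bound admits degrees below $2g+3$ for all $g\geq95$. The Clifford index would predict a bound of about $\frac32g$ for these curves, which the next result rules out.

\begin{thm}\label{mainC}
For every $g\geq86$ there are a Petri curve of genus $g$ and a line bundle $L$ of degree $\lfloor\frac{5g+10}{3}\rfloor$ satisfying \textup{(S)} with $H^1(\PP^n,\I^2(3))\neq0$.
\end{thm}

Our method is to write $L=A\otimes B$, where $A$ has no cohomology and $B$ maps $C$ to $\PP^4$. The obstruction to (V) then becomes a cohomology group on the scheme of trisecant lines of that map (Theorem~\ref{local}). The idea of pairing a sufficiently very ample $B$ with a non-special $L\otimes B^{-1}$, and of taking $B$ to be a projection of the canonical curve, comes from Rathmann's work on the gonality conjecture \cite{Ra2}. Eagon--Northcott complexes of tautological bundles are used in a similar way in \cite{Ag,LLP}. The line bundles on symmetric products that appear below are those of \cite{ENP}.

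We do not close the gap between Theorems~\ref{mainB} and~\ref{mainC}.

\begin{question}\label{q}
On a Petri curve of large genus, does (S) imply (V) whenever $\deg L>\frac{5g+10}{3}$?
\end{question}

\section{Elementary Reductions}

From now on line bundles on $C$ are written additively, and $C_m$ is the $m$-th symmetric product. We put $I_2=H^0(\I(2))$ and
$$\K=\ker\bigl(I_2\otimes\OO_C\to N_C^*(2)\bigr).$$

\begin{term}\label{adm}
We call $L$ \emph{admissible} if it is non-special and if $L$ and all $L-x$, $x\in C$, are very ample and normally generated. Every bundle of degree at least $2g+2$ is admissible. By \cite[Theorem 1]{GL1}, a very ample bundle of degree at least $2g+1-\Cliff(C)$ is normally generated. So a non-special $2$-very ample bundle of degree at least $2g+2-\Cliff(C)$ is admissible.
\end{term}

For a line bundle $M$ on $C$, let $S_M$ be the descent of $M\boxtimes M$ to $C_2$. Let $E_M$ be the rank two bundle with fiber $H^0(M|_\xi)$ at $\xi\in C_2$, and put $N_M=\det E_M$. Then $N_M=S_M(-\delta)$, where $2\delta$ is the diagonal, and $\omega_{C_2}=N_K$. The cohomology of $N_M$ is the anti-invariant part of the cohomology of $M\boxtimes M$. Put $Q_M=S_M(-2\delta)$, so that
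$$Q_{M_1+M_2}=N_{M_1}\otimes N_{M_2}.$$

Restricting $S_M$ to the diagonal shows that $H^0(Q_M)$ is the kernel of $S^2H^0(M)\to H^0(2M)$, and that $H^1(Q_M)$ is its cokernel when $M$ is non-special. In particular $H^0(Q_L)=I_2$. A quadric in $I_2$ contains the line spanned by $\xi$ exactly when the corresponding section vanishes at $\xi$. The subspace $H^0(Q_{L-x})$ consists of the quadrics singular at $x$.

We say that $M$ \emph{separates} $\xi$ if $H^0(M)\to H^0(M|_\xi)$ is onto. Multiplying sections of $N_{M_1}$ and $N_{M_2}$ gives:
\begin{equation}\label{sep}
\text{if $M_1$ and $M_2$ separate $\xi$, then some section of $Q_{M_1+M_2}$ is nonzero at $\xi$.}
\end{equation}

Finally let $X=C\times C_2$, with first projection $\pi$ and universal divisor $\D=\{(x,\xi):x\in\xi\}$, and put
$$\LL=(L\boxtimes Q_L)(-\D).$$

\begin{lemma}\label{push}
If $L$ is admissible, then $I_2\otimes\OO_C\to N_C^*(2)$ is onto, $\pi_*\LL=\K\otimes L$, and $H^1(X,\LL)=H^1(C,\K\otimes L)$.
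\end{lemma}

\begin{proof}
On the fiber over $x$, $\LL$ restricts to $Q_{L-x}$, which has no $H^1$. Hence $R^1\pi_*\LL=0$. On $\D\cong C\times C$ the bundle $Q_L$ becomes $(L\boxtimes L)(-2\Delta)$, whose direct image is $N_C^*(2)$. Pushing down the restriction sequence of $L\boxtimes Q_L$ to $\D$ gives
$$0\to\pi_*\LL\to I_2\otimes L\to N_C^*(3)\to0,$$
where the last map is the natural one up to a factor $2$. Now apply the Leray spectral sequence.
\end{proof}

The next statement is a variant of \cite[4.1]{Ve}.

\begin{prop}\label{powers}
Let $L$ be admissible.
\begin{enumerate}
\item If $H^1(\K\otimes L)=0$, then \textup{(V)} holds.
\item If the homogeneous ideal of $C$ is generated by quadrics, then $H^1(\I^2(3))\cong H^1(\K\otimes L)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The case $a=1$ holds because $L$ is non-special and normally generated. Assume the result for $a$, and let $k=2a+j$ with $j\geq1$. The kernel of $S^aI_2\otimes\OO_C\to S^a(N_C^*(2))$ is a quotient of $S^{a-1}I_2\otimes\K$, and $H^1(\K\otimes L^j)=0$. Thus
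$$S^aI_2\otimes H^0(L^j)\to H^0(S^aN_C^*(k))$$
is onto, and $H^1(S^aN_C^*(k))=0$. By normal generation, $H^0(\I^a(k))\to H^0(S^aN_C^*(k))$ is onto as well. The result for $a+1$ follows from
$$0\to\I^{a+1}(k)\to\I^a(k)\to S^aN_C^*(k)\to0.$$

(2) The two groups are the cokernels of the maps from $H^0(\I(3))$ and from $I_2\otimes H^0(L)$ to $H^0(N_C^*(3))$. These maps have the same image.
\end{proof}

We end the section with the obstruction coming from four-secant planes.

\begin{lemma}\label{plane}
Let $L$ be admissible, and let $D\in C_4$ satisfy $H^1(L-D)\neq0$. Suppose that for some $\xi\leq D$ of degree two and some $x\notin D$, a section of $Q_{L-x}$ is nonzero at $\xi$. Then $H^1(\I^2(3))\neq0$.
\end{lemma}

\begin{proof}
The divisor $D$ spans a plane $\Pi$ and has no collinear subscheme of length three. It is therefore the complete intersection of a two-dimensional space $U$ of conics in $\Pi$, and its conormal sheaf in $\Pi$ is $U\otimes\OO_D(-2)$. Restriction to $\Pi$ gives compatible maps $I_2\to U$ and $N_C^*(2)\to U\otimes\OO_D$.

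By hypothesis some quadric in the fiber $\K_x$ does not contain $\Pi$. Choose $\lambda\in U^*$ nonzero on its restriction. Composing with $\lambda$ gives a commutative diagram
$$\begin{array}{ccccccccc}
0&\to&\K\otimes L&\to&I_2\otimes L&\to&N_C^*(3)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&L-D&\to&L&\to&L|_D&\to&0.
\end{array}$$
The left vertical map is nonzero, hence onto on $H^1$. Since $H^1(L)=0$, the composite
$$H^0(N_C^*(3))\to H^0(L|_D)\to H^1(L-D)$$
is onto. A cubic containing $C$ restricts on $\Pi$ to $u_1\ell_1+u_2\ell_2$, with $u_i\in U$ and $\ell_i$ linear. Its image in $H^0(L|_D)$ is the restriction of the linear form $\lambda(u_1)\ell_1+\lambda(u_2)\ell_2$, so the composite kills it. Hence $H^0(\I(3))\to H^0(N_C^*(3))$ is not onto.
\end{proof}

\section{The Square of the Ideal Sheaf and Trisecant Lines}

For a line bundle $M$ on $C$, let $\E_M$ be the rank three bundle on $X$ with fiber $H^0(M|_{x+\xi})$ at $(x,\xi)$. Restriction to $\xi$ gives
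\begin{equation}\label{taut}
0\to(M\boxtimes\OO)(-\D)\to\E_M\to\OO\boxtimes E_M\to0.
\end{equation}
If $L=A+B$ and $\M=A\boxtimes N_A$, it follows that
\begin{equation}\label{factor}
\LL=\det\E_B\otimes\M=\det\E_A\otimes\det\E_B\otimes\OO(\D).
\end{equation}

\begin{thm}\label{local}
Let $L=A+B$ be admissible, with $H^0(A)=H^1(A)=0$. Let $W\subset H^0(B)$ have dimension $5$, and let $Z\subset X$ be the scheme defined by the maximal minors of $W\otimes\OO_X\to\E_B$. If $\dim Z\leq1$, then $H^1(X,\I_Z\otimes\LL)=0$ and
$$H^1(C,\K\otimes L)\cong H^1(Z,\LL|_Z).$$
\end{thm}

We give the proof first, and supply the cohomology computation it needs in Lemma~\ref{acyclic}.

\begin{proof}
By \eqref{factor}, the Eagon--Northcott complex twisted by $\M$ is
$$0\to\wedge^5W\otimes(S^2\E_B)^*\otimes\M\to\wedge^4W\otimes\E_B^*\otimes\M\to\wedge^3W\otimes\M\to\I_Z\otimes\LL\to0.$$
It is exact at the right end and exact off $Z$. Its homology sheaves therefore have no cohomology in degrees above one.

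Break the complex into short exact sequences. The two middle terms have no cohomology by Lemma~\ref{acyclic}. So for $i\geq1$ the group $H^i(\I_Z\otimes\LL)$ is a subquotient of $H^{i+2}$ of the left term. This vanishes for $i=1$ by the same lemma, and for $i=2$ because $\dim X=3$. Hence $H^1(X,\LL)\cong H^1(Z,\LL|_Z)$, and Lemma~\ref{push} finishes the proof.
\end{proof}

\begin{lemma}\label{acyclic}
The bundles $\M$ and $\E_B^*\otimes\M$ have no cohomology, and $H^3((S^2\E_B)^*\otimes\M)=0$.
\end{lemma}

\begin{proof}
For $\M$ this is the K\"unneth formula. By \eqref{taut} there is an exact sequence
$$0\to A\boxtimes(E_B^*\otimes N_A)\to\E_B^*\otimes\M\to((A-B)\boxtimes N_A)(\D)\to0.$$
The left term has no cohomology, again by K\"unneth. On the fiber of $\pi$ over $x$ the right term is $N_{A+x}$. Since $h^0(A+x)=1$ and $h^1(A+x)=0$, the only possible cohomology of $N_{A+x}$ is $\wedge^2H^0(A+x)=0$.

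The last group is dual to $H^0\bigl(S^2\E_B\otimes((K-A)\boxtimes S_{K-A})\bigr)$. The pullback of $\E_B$ to $C^3$ is a subsheaf of $\bigoplus_i pr_i^*B$. So this space injects into
$$\bigoplus_{i\leq j}H^0\bigl(C^3,\,pr_i^*B\otimes pr_j^*B\otimes(K-A)^{\boxtimes3}\bigr).$$
Each summand has a K\"unneth factor $H^0(K-A)=0$.
\end{proof}

Together with Proposition~\ref{powers}, this gives a criterion valid on every curve.

\begin{cor}\label{crit}
Let $L=A+B$ be admissible, with $H^0(A)=H^1(A)=0$ and $h^0(B)=5$. If only finitely many $D\in C_3$ fail to impose independent conditions on $H^0(B)$, then \textup{(V)} holds.
\end{cor}

A general $B$ of degree $g+4$ recovers Theorem~\ref{old} in degree $2g+3$. In lower degree $B$ has to be special.

\section{Vanishing in Degree $2g+2$}

In this section $g\geq2$, $\deg L=2g+2$, and $\Lambda=L-K$, a bundle of degree $4$. The main argument comes first, and the exceptional cases follow as lemmas.

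\begin{proof}[Proof of Theorem~\ref{mainA}]
The bundle $L$ is admissible and the ideal of $C$ is generated by quadrics \cite[4.a.1]{Gr}. By Proposition~\ref{powers}, both (1) and (2) are equivalent to $H^1(\K\otimes L)=0$. Lemma~\ref{eff} shows that this fails when $\Lambda$ is effective. So assume $H^0(\Lambda)=0$, which forces $g\geq5$. Lemma~\ref{hyp} shows that it also fails when $C$ is hyperelliptic, so assume that $C$ is not.

We have $h^0(K-\Lambda)=g-5$. For a general $F\in C_{g-5}$ put
\begin{equation}\label{choice}
A=\Lambda+F,\qquad B=K-F,\qquad W=H^0(B).
\end{equation}
Then $A$ has no cohomology and $\dim W=5$. By Riemann--Roch, $Z$ is supported on the pairs $(x,\xi)$ with $h^0(F+x+\xi)\geq2$.

By Martens' theorem, the divisors of degree $g-2$ with $h^0\geq2$ form a set of dimension at most $g-4$. By Mumford's theorem the dimension is at most $g-5$, unless $C$ is trigonal, bielliptic or a smooth plane quintic \cite[IV.5.1, IV.5.2]{ACGH}. Since $F$ is general, $\dim Z\leq1$ in all cases, and $Z$ is finite outside these three. If $g=5$ and $C$ is not trigonal, then $Z$ is empty.

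When $Z$ is finite, Theorem~\ref{local} gives $H^1(\K\otimes L)=0$. The remaining cases are Lemmas~\ref{trig}, \ref{quintic} and~\ref{biell}.
\end{proof}

\begin{lemma}\label{eff}
If $\Lambda$ is effective, then $H^1(\I^2(3))\neq0$.
\end{lemma}

\begin{proof}
We can choose $D\in|\Lambda|$ and write $D=\xi+\xi'$ with $\xi,\xi'\in C_2$ and $h^0(\xi)=h^0(\xi')=1$. Indeed, if $D$ contains a member of a $g^1_2$, replace that member by a general one and put its two points in different halves.

Take $G\in C_{g-2}$ and $x\in C$ general, and put $M_1=K-G$ and $M_2=D+G-x$. Then $h^0(M_i)\geq2$ and $H^0(M_i-\xi)=0$, so both bundles separate $\xi$. Since $M_1+M_2=L-x$ and $H^1(L-D)=H^1(K)\neq0$, we conclude by \eqref{sep} and Lemma~\ref{plane}.
\end{proof}

\begin{lemma}\label{hyp}
If $H^0(\Lambda)=0$ and $C$ is hyperelliptic, then $H^1(\K\otimes L)\neq0$.
\end{lemma}

\begin{proof}
Let $T$ be the $g^1_2$, $\iota$ its involution, and $R\sim(g+1)T$ its ramification divisor. For a general $u\in C$, consider the section $\Gamma=\{(x,u+\iota x)\}$ of $\pi$. Then
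$$\LL|_\Gamma=L+\iota^*(L-2u)-R-u=K+u,$$
so restriction to $\Gamma$ gives a map $\K\otimes L\to K+u$. The bundle $Q_{L-u}$ has degree $\deg(L-u)-(2g+2)=-1$ on the line $|T|\subset C_2$. All its sections therefore vanish at $u+\iota u$, and the map factors through $K$.

By Serre duality it remains to show that the map is nonzero. As $\Lambda\neq2T$, the bundle $L-2T$ of degree $2g-2$ is non-special, and hence so is $L-2T-u$. It follows that for general $x$ both $T$ and $L-T-x$ separate $u+\iota x$. Now use \eqref{sep}.
\end{proof}

In the next three lemmas $H^0(\Lambda)=0$ and the notation is that of \eqref{choice}. Note that $\chi(A)+\chi(B)=4$.

\begin{lemma}\label{trig}
If $C$ is trigonal, then $H^1(\K\otimes L)\neq0$.
\end{lemma}

\begin{proof}
Let $f:C\to\PP^1$ be given by a $g^1_3$, denoted $T$. The curve $\Gamma=\{(x,f^*f(x)-x)\}\cong C$ lies in $Z$. On it $\E_M=f^*f_*M$ has determinant $(\chi(M)-3)T$, and $\D$ cuts out the ramification divisor, of class $K+2T$. By \eqref{factor}, $\LL|_\Gamma=K$. Since $\dim Z=1$, the group $H^1(Z,\LL|_Z)$ maps onto $H^1(\Gamma,K)\neq0$.
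\end{proof}

For general $x$, the fiber $Z_x\subset C_2$ is the scheme of pairs not separated by $B-x$. It is reduced at $y+z$, $y\neq z$, when the images in $\PP^3$ of the branches at $y$ and $z$ have distinct tangent lines.

\begin{lemma}\label{quintic}
If $C$ is a smooth plane quintic, then $H^1(\K\otimes L)=0$.
\end{lemma}

\begin{proof}
Here $F$ is a general point. Projection from it is a simply branched map $f:C\to\PP^1$ of degree $4$, with $18$ branch points. Let $T=f^*\OO(1)$, and let $R\sim K+2T$ be the ramification divisor.

Four points fail to impose independent conditions on conics only when they are collinear. So $Z_{\rm red}$ is the curve $\Gamma$ of pairs $(x,\xi)$ such that $x+\xi+w$ is a fiber of $f$ for some $w\in C$. As $f$ is simply branched, $\Gamma$ is smooth and irreducible, and $w:\Gamma\to C$ is a triple cover with $36$ branch points.

The system $|B-x|$ is cut out by the conics through $F$ and $x$. It contracts the line through these points to a smooth point of a quadric surface, and the three other branches of $C$ meeting that line acquire distinct tangents. Thus $Z$ is generically reduced, and $H^1(Z,\LL|_Z)=H^1(\Gamma,\LL|_\Gamma)$.

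On $\Gamma$ there is an exact sequence
$$0\to w^*(M-R)\to w^*f^*f_*M\to\E_M\to0,$$
so $\det\E_M=w^*\bigl((\chi(M)-4)T-M+R\bigr)$. Hence $\det\E_A\otimes\det\E_B=w^*(K-\Lambda)$. The divisor $\D$ cuts out the ramification divisor of $w$, so \eqref{factor} gives $\LL|_\Gamma=\omega_\Gamma-w^*\Lambda$.

It remains to show that $H^0(w^*\Lambda)=0$. The discriminant of a section of $w^*\Lambda$ is a section of $6\Lambda$, which has degree $24$. It vanishes at the $36$ branch points, so it is zero. Since $w$ is an irreducible cover of prime degree, the section descends to $C$, where $H^0(\Lambda)=0$.
\end{proof}

\begin{lemma}\label{biell}
If $C$ is bielliptic and $g\geq6$, then $H^1(\K\otimes L)=0$.
\end{lemma}

\begin{proof}
Let $\varphi:C\to E$ be a double cover of an elliptic curve, with involution $\iota$. By the Castelnuovo--Severi inequality, a divisor of degree at most $g-2$ moves only if it contains the sum of two fibers of $\varphi$. So for general $x$ the system $|B-x|$ is base point free, and $Z_x$ is supported on the pairs contained in
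$$G=\iota(x+F)=y_1+\dots+y_{g-4},\qquad y_1=\iota x.$$

Write $K=\varphi^*P$ with $\deg P=g-1$. The hyperplanes through the common image of the $y_i$ are given by the pullback of $H^0(P-\varphi(x+F))$, which embeds $E$ as a plane cubic. The branches at the $y_i$ therefore have distinct tangents, and $Z_x$ is reduced.

By Serre duality we must show that every map $\eta:\K\otimes L\to K$ is zero. Theorem~\ref{local} gives $H^1(\pi_*(\I_Z\otimes\LL))=0$, so $\eta$ vanishes on this subsheaf. For general $x$ put $M=L-x$, and regard $S^2H^0(M)$ as a space of bilinear forms on $H^0(M)^*$. The functional $\eta_x$ on $H^0(Q_M)$ kills the sections vanishing on $Z_x$, so
$$\eta_x(q)=\sum_{i<j}\lambda_{ij}\,q(y_i,y_j).$$

Fix $j\geq2$, and change one point of $F$ so that $y_j$ is replaced by another general point $y'$. This gives a second expression for the same $\eta_x$. The difference of the two expressions is a functional $\beta$ on $S^2H^0(M)$ that vanishes on $H^0(Q_M)$, and so descends to $H^0(2M)$. With $G'=G+y'$, it kills $H^0(M-G')\cdot H^0(M)$.

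The bundle $L-x-\iota x$ is very ample because $H^0(\Lambda)=0$, and $M-G'$ is obtained from it by subtracting $g-4$ general points. Hence $M-G'$ is non-special and base point free, with five sections. Also $h^1(G')=3$. Green's $H^0$ lemma \cite[4.e.1]{Gr} says that $H^0(M')\otimes H^0(M)\to H^0(M+M')$ is onto if $M'$ is base point free and $h^1(M-M')\leq h^0(M')-2$. Taking $M'=M-G'$, we see that $\beta$ kills $H^0(2M-G')$.

Thus $\beta$ is a combination of the functionals $q(y,y)$, $y\in G'$. The points of $G'$ are linearly independent in $H^0(M)^*$, so all off-diagonal coefficients of $\beta$ vanish. In particular $\lambda_{ij}$ vanishes for every pair containing the index $j$. Every pair contains an index $j\geq2$, so $\eta=0$.
\end{proof}

\section{Vanishing on Petri Curves}

Let $C$ be a Petri curve. For $h,j\geq1$, let $W(h,j)\subset\Pic^{g-1+h-j}(C)$ be the locus where $h^0\geq h$, or equivalently $h^1\geq j$. We use the following standard facts \cite[IV.4, V.1]{ACGH}.

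The locus $W(h,j)$ is non-empty exactly when $hj\leq g$. It then has dimension $g-hj$, and it is irreducible when $hj<g$. Its general point $B$ has $h^0(B)=h$. At any such point it is smooth, with conormal space $H^0(B)\otimes H^0(K-B)\subset H^0(K)$. The varieties $G^r_d$ of linear series have the expected dimension. In particular, every pencil has degree greater than $g/2$, and $\Cliff(C)=\lfloor\frac{g-1}{2}\rfloor$.

Put $c=2g+3-\deg L$ and $\Lambda=L-K$, so that $\deg\Lambda=5-c$. If $c\leq0$, then (S) holds and Theorem~\ref{old} gives (V). In proving Theorem~\ref{mainB} we may therefore assume
\begin{equation}\label{range}
1\leq c\leq g/5-\sqrt{g/2}-11.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Assume (S). Then $L$ is admissible by \ref{adm}. Let $B\in W(5,c)$ be general. By Lemma~\ref{flat} with $m=3$, the pairs $(B,D)$ with $h^0(B)=5$ and $D\in C_3$ dependent form a set of dimension at most $\dim W(5,c)$. So our $B$ has only finitely many such $D$. The bundle $A=L-B$ has degree $g-1$, and $h^1(A)=h^0(B-\Lambda)=0$ by Lemma~\ref{theta}. Corollary~\ref{crit} gives (V).

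Conversely, assume (V). Then $L$ is non-special and $\I^2$ is $5$-regular, so $\I^2(5)$ is globally generated. On a trisecant line it would generate a line bundle of negative degree. Hence $L$ is $2$-very ample, and so admissible.

Suppose that $H^1(L-D)\neq0$ for some $D\in C_4$. Then $\Lambda\sim D-F$ with $F\in C_{c-1}$, and $F$ is disjoint from $D$ by $2$-very ampleness. A second such pair would give $D+F'\sim D'+F$ in degree $c+3<g/2$, which forces $D'=D$. So $D$ is unique.

Take $y+z\leq D$ and $x\notin D$. By uniqueness, $L-x-y$ is non-special and very ample, so it is normally generated by \ref{adm}. Thus $H^1(Q_{L-x-y})=0$, and restriction to the curve $y+C\subset C_2$ maps $H^0(Q_{L-x})$ onto $H^0(L-x-2y)$. Again by uniqueness, $z$ is not a base point of $L-x-2y$. So some section of $Q_{L-x}$ is nonzero at $y+z$, and Lemma~\ref{plane} contradicts (V).
\end{proof}

The first lemma uses the positivity method of \cite{FHL}. For related dimension estimates on general curves see \cite{Fa}.

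\begin{lemma}\label{flat}
Let $j\geq1$ and $g-5j\geq25$, and let $D$ be any effective divisor of degree $m$, $1\leq m\leq5$. The bundles $B\in W(5,j)$ with $h^0(B)=5$ for which $H^0(B)\to H^0(B|_D)$ is not onto form a set of codimension at least $6-m$.
\end{lemma}

\begin{proof}
Put $d=g+4-j$ and $\rho=g-5j$. Suppose the set has a component of codimension at most $5-m$, and let $Y$ be its closure in $G^4_d$. Then $Y$ is birational to its image in $\Pic^d(C)$, and $\dim Y\geq20+m\geq5m$.

Let $\mathcal B$ be a Poincar\'e bundle normalized at a point of $C$, and $\mathcal W$ the tautological rank five bundle on $G^4_d$. Evaluation on $D$ is a section of the rank $5m$ bundle $\mathcal V=\mathcal Hom(\mathcal W,\mathcal B|_D)$.

The bundle $\mathcal W^*$ is a quotient of the pullback of a dual Picard bundle, which is ample on $\Pic^d(C)$ \cite[VII.2.2]{ACGH}. Moreover $\mathcal B|_D$ is filtered by numerically trivial line bundles. So $\mathcal V\langle-\epsilon\theta\rangle$ is nef for a small rational $\epsilon>0$, where $\theta$ is the theta class. Chern classes of nef $\mathbb Q$-twisted bundles are non-negative on effective cycles \cite[8.2.1]{La2}. Expanding $c_{5m}(\mathcal V)$ in terms of them gives
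$$\int_Yc_{5m}(\mathcal V)\,\theta^{\dim Y-5m}\geq\epsilon^{5m}\int_Y\theta^{\dim Y}>0.$$
The section therefore vanishes somewhere on $Y$.

Near such a zero, it maps $Y$ to the variety of $m\times5$ matrices of rank less than $m$, which has dimension $5m-(6-m)$. Its zero locus on $Y$ thus has dimension at least
$$\rho-(5-m)-5m+(6-m)=\rho-5m+1.$$
But the zero locus on $G^4_d$ is a copy of $G^4_{d-m}$, of dimension $\rho-5m$.
\end{proof}

The second lemma says that a translate of the theta divisor contains $W(5,c)$ only if there is a four-secant plane. It is in the spirit of Welters' description \cite{We} of the translates of the theta divisor that contain its singular locus.

\begin{lemma}\label{theta}
Assume \eqref{range} and \textup{(S)}. Then $H^0(B-\Lambda)=0$ for general $B\in W(5,c)$.
\end{lemma}

\begin{proof}
Suppose not. Put $t_0=\lceil\sqrt{g/2}\rceil+5$, and for $0\leq t\leq t_0$ put $W_t=W(5,c+t)$. By \eqref{range}, $\dim W_t=g-5(c+t)\geq25$. Let $k_t$ be the generic value of $h^0(B-\Lambda)$ on $W_t$, so that $k_0\geq1$. For general $B\in W_t$ we have $h^1(B-\Lambda)=h^0(L-B)=k_t+t$.

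\smallskip
\emph{Step 1: two consecutive values agree.} Let $t\geq1$, and take $B\in W_t$ and $x\in C$ general. Then $B+x\in W_{t-1}$. Since $B$ and $B-\Lambda$ are special, $h^0(B+x)=5$ and $h^0(B+x-\Lambda)=k_t$. Hence $k_{t-1}\leq k_t$.

The inclusion $W_t-\Lambda\subset W(k_t,k_t+t)$ gives $k_t(k_t+t)\leq5(c+t)<g$. If $k_t>k_{t-1}$ for all $7\leq t\leq t_0$, then $k_{t_0}\geq t_0-5$, and so $k_{t_0}(k_{t_0}+t_0)>2(t_0-5)^2\geq g$. This is impossible. We may therefore fix $t$ with $7\leq t\leq t_0$ and $k_t=k_{t-1}=:k\geq1$.

\smallskip
\emph{Step 2: comparison of conormal spaces.} Take $B\in W_t$ and $x\in C$ general. Consider $W_t\subset\Lambda+W(k,k+t)$ at $B$, and $W_{t-1}\subset\Lambda+W(k,k+t-1)$ at $B+x$. All four varieties are smooth at the points in question. Comparing conormal spaces gives the following inclusions in $H^0(K)$:
\begin{align*}
H^0(B-\Lambda)\cdot H^0(L-B)&\subset H^0(B)\cdot H^0(K-B),\\
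H^0(B-\Lambda)\cdot H^0(L-B-x)&\subset H^0(B)\cdot H^0(K-B-x).
\end{align*}
Fix a basis $b_1,\dots,b_5$ of $H^0(B)$ and a nonzero $\alpha\in H^0(B-\Lambda)$. By the first inclusion and the Petri property, there are unique linear maps $\beta_i:H^0(L-B)\to H^0(K-B)$ with
$$\alpha s=\sum_i b_i\,\beta_i(s).$$
By the second inclusion, $\beta_i(s)$ vanishes at a general $x$ whenever $s$ does. It follows that $s\beta_i(s')=s'\beta_i(s)$ for all $s,s'$. So $\beta_i(s)=\phi_is$ for a rational section $\phi_i$ of $-\Lambda$. The poles of $\phi_i$ are bounded by the base divisor $D_0$ of $|L-B|$. We have obtained
\begin{equation}\label{alpha}
\alpha=\sum_i b_i\phi_i,\qquad \phi_i\in H^0(D_0-\Lambda).
\end{equation}

\emph{Step 3: the base divisor is small.} Let $m=\deg D_0$. Then $L-B-D_0\in W(k+t,k+m)$, and $B$ is determined by this bundle together with $D_0$. Therefore
$$g-5(c+t)\leq m+g-(k+t)(k+m).$$
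This gives $m(k+t-1)<g$, so $m<g/7$.

The degree $m+c-5$ of $D_0-\Lambda$ is less than $g/2$, so this bundle has a unique nonzero section up to scalars. Regard it as a rational section $\phi$ of $-\Lambda$, and write $\operatorname{div}\phi=F-D$ with $D$ and $F$ disjoint and effective. Then $D\leq D_0$. By \eqref{alpha}, $\alpha=b\phi$ for some nonzero $b\in H^0(B)$. As $\alpha$ is regular, $b$ vanishes on $D$. Thus
$$\Lambda\sim D-F,\qquad\deg D<g/7,\qquad H^0(B-D)\neq0.$$

\emph{Step 4: the divisor $D$ is fixed.} Two such expressions for $\Lambda$ give $D+F'\sim D'+F$ in degree less than $2g/7+g/5<g/2$. The two divisors are then equal, and disjointness gives $D=D'$. So $D$ does not depend on the general $B\in W_t$.

If $\deg D\geq5$, Lemma~\ref{flat} applied to a subdivisor of degree $5$ gives $H^0(B-D)=0$ for general $B$, a contradiction. Hence $\deg D\leq4$. But $H^1(L-D)=H^0(F)^*\neq0$, which contradicts (S).
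\end{proof}

\section{Limits to Vanishing}

The examples lie on K3 surfaces of Picard rank two, a setting used for the secant conjecture in \cite{FK}.

\begin{proof}[Proof of Theorem~\ref{mainC}]
Put $s=\lceil\frac{g-16}{3}\rceil$, so that $24\leq s\leq\frac{g-1}{3}$. Consider the even lattice with basis $C,E$ and
$$C^2=2g-2,\qquad C\cdot E=-s,\qquad E^2=-4.$$
It has signature $(1,1)$, so it is the Picard lattice of a K3 surface $S$ \cite[2.9]{Mo}. For $\Gamma=aC+bE$ we have
$$(\Gamma\cdot C)^2-(2g-2)\Gamma^2=b^2\bigl(s^2+8(g-1)\bigr).$$
Hence $|\Gamma\cdot C|>|b|s$ whenever $\Gamma\neq0$ and $\Gamma^2\geq-2$. In particular no $(-2)$-class is orthogonal to $C$. After reflections and a change of sign we may assume that $C$ is ample.

If $\Gamma$ is an irreducible curve, then $a(2g-2)=\Gamma\cdot C+bs$ lies strictly between $0$ and $2\,\Gamma\cdot C$. So $a\geq1$, and
\begin{equation}\label{curves}
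\Gamma\cdot C>a(g-1)\geq g-1,\qquad
|\Gamma\cdot E|\leq\Bigl(\frac{s}{g-1}+\frac4s\Bigr)\Gamma\cdot C\leq\frac12\,\Gamma\cdot C.
\end{equation}
Every member of $|C|$ is therefore integral. The system is base point free \cite{SD}, and by Lazarsfeld's theorem \cite{La1} its general member is a Petri curve of genus $g$. Denote this curve by $C$.

Put $H=C+E$. By \eqref{curves} and the Nakai criterion, $H$ and $3H-C=2C+3E$ are ample, and every curve has $H$-degree at least $g/2$. Also $H^2=2g-6-2s\geq17$. By \cite{BS}, if $H$ were not $3$-very ample there would be a curve of $H$-degree less than $8$. So $H$ is $3$-very ample. By \cite[7.2]{SD} the ideal of $S\subset\PP H^0(H)$ is generated by quadrics, since the exceptions there contain a curve of $H$-degree at most $3$.

Neither $E$ nor $-E$ is effective, by \eqref{curves}, and $\chi(E)=0$. So $E$ has no cohomology, and $L=H|_C$ is non-special with $H^0(L)=H^0(H)$. Thus $L$ satisfies (S), and
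$$\deg L=2g-2-s=\Bigl\lfloor\frac{5g+10}{3}\Bigr\rfloor.$$

Now $\chi(3H-2C)=g-17-3s<0$, so $H^1(S,3H-2C)\neq0$. Since $H^1(S,3H-C)=0$, the restriction map
\begin{equation}\label{res}
H^0(S,3H-C)\to H^0(C,(3H-C)|_C)
\end{equation}
is not onto. On the other hand, consider
$$0\to N_S^*(3)|_C\to N_C^*(3)\to(3H-C)|_C\to0.$$
The left term is a quotient of a sum of copies of $L$, so it has no $H^1$. If $H^1(\I^2(3))$ vanished, the cubics containing $C$ would therefore map onto $H^0((3H-C)|_C)$. That map factors through \eqref{res}, a contradiction.
\end{proof}

These examples exceed the degree $2g+3-\Cliff(C)$ by about $g/6$. Question~\ref{q} concerns the range between them and Theorem~\ref{mainB}. Corollary~\ref{crit} cannot reach far into that range, because $W(5,c)$ is empty on a Petri curve once $c>g/5$. For arbitrary curves of degree less than $2g+2$, Corollary~\ref{crit} remains available as a sufficient condition. To derive a bound in terms of the gonality from it, one would need versions of Lemmas~\ref{flat} and~\ref{theta} without the Petri hypothesis, and we have not proved these.

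\end{document}
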